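\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}

\title{Better Mechanisms and a Logarithmic Barrier for\\ Two-Sided Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-sided combinatorial auction, strategic sellers own heterogeneous items and strategic buyers value bundles of them. Colini-Baldeschi et al.\ gave individually rational (IR) mechanisms with direct trade strong budget balance (DSBB) that $6$-approximate the optimal social welfare for XOS buyers. One is dominant strategy incentive compatible (DSIC) for unit-supply sellers, and another is Bayesian incentive compatible (BIC) for additive sellers. Braun and Kesselheim lowered the first factor to $2$. The case of XOS sellers was left open.

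For XOS buyers and unit-supply sellers we give a DSIC, IR and DSBB mechanism with factor $7/4$. Under weak budget balance we obtain $e/(e-1)$.

We then determine the order of the best factor when both sides are XOS. A BIC, IR and DSBB mechanism achieves $2.32$, and $1.69$ if the sellers are additive. In contrast, every universally DSIC, IR and weakly budget-balanced mechanism loses a factor $\Omega(\log k)$ on some market with $k$ items and one seller. This matches a known upper bound. For subadditive sellers the same loss is unavoidable even under BIC.
\end{abstract}

\section{Introduction}

When an auctioneer owns the items, the VCG mechanism maximises social welfare and makes truthful reporting a dominant strategy. When the items belong to strategic sellers, the mechanism must also pay those sellers out of what it collects from the buyers. Myerson and Satterthwaite \cite{ms} showed that \emph{individual rationality (IR)}, \emph{Bayesian incentive compatibility (BIC)} and \emph{weak budget balance (WBB)} then rule out full efficiency, already for one buyer and one seller. The natural goal is to approximate the optimal welfare.

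Colini-Baldeschi, Goldberg, de Keijzer, Leonardi, Roughgarden and Turchetta \cite{cgk} did this for buyers with fractionally subadditive (XOS) valuations. They introduced \emph{direct trade strong budget balance (DSBB)}, under which money moves only from the buyer of an item to its seller. They obtained a $6$-approximation with \emph{dominant strategy incentive compatibility (DSIC)} for unit-supply sellers, and a BIC $6$-approximation for additive sellers. They asked whether XOS valuations can be allowed on both sides, and suspected that item pricing would not suffice. Braun and Kesselheim \cite{bk} later reached the factor $2$ for unit-supply sellers, which is optimal if buyers arrive in adversarial order.

We go below $2$ for unit-supply sellers and for additive sellers. We also answer the question about XOS sellers: a constant factor is possible under BIC, and impossible under universal DSIC for mechanisms of any form.

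\subsection{The Model}

Each seller starts with a set of items, and buyers start with none. Every agent has a private valuation, drawn independently from a public distribution, and quasi-linear utility. We compare the expected welfare of a mechanism with the expected welfare of an optimal reallocation. As in \cite{cgk}, the mechanism may choose the order in which it approaches the agents, and our concern is existence and not running time.

\subsection{Overview of the Results}

For XOS buyers we give the following mechanisms.
\begin{itemize}
\item For unit-supply sellers, a DSIC, ex-post IR and DSBB mechanism with factor $7/4$ (Theorem~\ref{thm:clock}). The best factor we know of in earlier work is $2$ \cite{bk}.
\item For unit-supply sellers, a DSIC, ex-post IR and WBB mechanism with factor $e/(e-1)<1.582$ (Theorem~\ref{thm:vcg}).
\item A BIC, interim IR and DSBB mechanism with factor $2.32$ for XOS sellers and $1.69$ for additive sellers (Theorem~\ref{thm:bid}). We know of no earlier constant in the first case. In the second, the earlier factor under DSBB is $6$ \cite{cgk}.
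\end{itemize}
We complement them with two lower bounds, both tight up to a constant factor.
\begin{itemize}
\item With XOS buyers and one XOS seller, universally DSIC, ex-post IR and WBB mechanisms lose a factor $\Omega(\log k)$ (Theorem~\ref{thm:lower}).
\item With additive buyers and one subadditive seller, even BIC, interim IR and WBB mechanisms lose a factor $\Omega(\log k)$ (Theorem~\ref{thm:subadd}).
\end{itemize}
We do not claim that the constants are optimal. We also do not settle the other question of \cite{cgk}, which asks for a DSIC mechanism for XOS buyers and additive sellers with several items each.

\subsection{Related Work}

Blumrosen and Dobzinski \cite{bd14} gave a DSIC, ex-post IR and WBB mechanism for subadditive agents. It partitions the agents at random and then runs a deterministic truthful procedure, and its factor is $O(\log k)$. The same authors obtained $e/(e-1)$ for bilateral trade by posting a random quantile of the seller's distribution \cite{bd16}. D\"utting et al.\ \cite{dfl} combined VCG with prices sampled from the sellers' distributions and obtained the factor $3$ for unit-supply sellers. Section~\ref{sec:vcg} puts these last two ideas together. The exact guarantee of a fixed price in bilateral trade was recently found by Lin et al.\ \cite{lin} and, independently, by Jiang, Gao and Cai.

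Bergemann et al.\ \cite{bcw} showed that half of the optimal gains from trade, and hence half of the welfare, is achievable under BIC, interim IR and strong budget balance. In their model, values and costs are additive over trades subject to a public downward-closed constraint, and transfers need not be tied to trades. They also describe results of Rubinstein, Tan and Zhou on gains from trade for XOS buyers and one additive seller with independent items. Neither work treats XOS sellers.

We borrow several tools from one-sided markets. Analysing a buyer through a resampled optimal bundle follows Feldman, Gravin and Lucier \cite{fgl}. Ehsani et al.\ \cite{ehks} use prices that fall over time, Alaei, Hajiaghayi and Liaghat \cite{ahl} compute thresholds item by item with backward induction, and Arsenis, Drosis and Kleinberg \cite{adk} randomise between an order and its reverse. Section~\ref{sec:bid} is a many-item form of the buyer-offering mechanism, analysed by smoothness \cite{st}. Our lower bounds use Myerson's revenue bound \cite{myerson} for equal-revenue values, as do lower bounds in cost sharing \cite{dmrs,flss}. Theorem~\ref{thm:subadd} is essentially that cost-sharing argument. Theorem~\ref{thm:lower} needs more.

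\section{Preliminaries}\label{sec:prelim}

\textbf{Markets.} There are $n$ buyers, $m$ sellers and $k$ items. Seller $j$ owns $I_j$, and these sets partition $[k]$. Buyer $i$ has valuation $v_i$, and seller $j$ has valuation $w_j$ on subsets of $I_j$. Valuations are monotone, vanish on $\emptyset$, and are independent across agents. We write $\OPT<\infty$ for the expected optimal welfare and $\ALG$ for the expected welfare of the mechanism under discussion. Its factor is $\alpha$ if $\OPT\le\alpha\ALG$. A \emph{unit-supply} seller owns one item. For a vector $p$ we put $p(S)=\sum_{\ell\in S}p_\ell$.

\smallskip\noindent\textbf{Mechanism Design Goals.} A mechanism is \emph{DSIC} if truthful reporting is optimal for all reports of the others. It is \emph{BIC} if this holds in expectation when the others are truthful. It is \emph{ex-post IR} if no truthful agent ever ends up worse off than at the start, and \emph{interim IR} if this holds in expectation given her valuation. It is \emph{WBB} if the buyers pay in total at least what the sellers receive. It is \emph{DSBB} if the outcome consists of bilateral trades, with each item traded at most once and its buyer paying its seller.

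For randomised mechanisms, DSIC, ex-post IR and budget balance are required for every outcome of the coins. This is \emph{universal} DSIC, which the DSIC mechanisms of \cite{cgk,bk,bd14} satisfy.

\smallskip\noindent\textbf{Classes of Valuation Functions.} A valuation $v$ is \emph{XOS} if it is a maximum of nonnegative additive functions. Each set $T$ then has a \emph{supporting} additive function $a\le v$ with $a(T)=v(T)$, which we take to vanish outside $T$. Submodular valuations are XOS, and XOS valuations are \emph{subadditive}: $v(S\cup T)\le v(S)+v(T)$.

\smallskip\noindent\textbf{Contributions to the Optimum.} Fix a measurable rule that picks an optimal allocation at each profile. Let $X_i^*$ be the bundle of buyer $i$, and let $a_i$ support $v_i$ at $X_i^*$. Define
\[
x_{i\ell}=\Pr[\ell\in X_i^*],\qquad b_{i\ell}=\E[a_{i\ell}],\qquad x_\ell=\sum_i x_{i\ell}\le1,\qquad b_\ell=\sum_i b_{i\ell}.
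\]
The buyers' part of $\OPT$ is $\OPT^B=\sum_\ell b_\ell$, and the rest is $\OPT^S$. For unit-supply or additive sellers, $w_\ell$ is the value of item $\ell$ to its owner. Then $\OPT^S=\sum_\ell s_\ell$, where $s_\ell=\E[w_\ell\,\I[\ell\notin\bigcup_iX_i^*]]$.

A \emph{sample} of buyer $i$ is the pair $(T_i,a_i)$ that the rule assigns to her when her valuation is $v_i$ and all other valuations are drawn afresh. It has the law of $(X_i^*,a_i)$, satisfies $a_i\le v_i$, and is independent of the other agents' actual valuations. The proofs of the theorems appear in the appendices.

\section{An Initial Mechanism with Weak Budget Balance}\label{sec:vcg}

Consider unit-supply sellers, and let $F_\ell^{-1}$ be the quantile function of $w_\ell$. Mechanism $\M_{\rm vcg}$ works as follows.
\begin{enumerate}
\item For each item independently, draw $Q_\ell\in[1/e,1]$ with density $1/q$, and set $r_\ell=F_\ell^{-1}(Q_\ell)$. Let $A=\{\ell:w_\ell\le r_\ell\}$.
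\item Choose disjoint $X_1,\dots,X_n\subseteq A$ maximising $\sum_i(v_i(X_i)-r(X_i))$. Let $\Gamma$ be the maximum, and let $\Gamma_{-i}$ be the maximum without buyer $i$.
\item Buyer $i$ receives $X_i$ and pays $v_i(X_i)-(\Gamma-\Gamma_{-i})$. The seller of each allocated item $\ell$ receives $r_\ell$.
\end{enumerate}

\begin{theorem}\label{thm:vcg}
For XOS buyers and unit-supply sellers, $\M_{\rm vcg}$ is DSIC, ex-post IR and WBB, and has factor $e/(e-1)$.
\end{theorem}

Competition among buyers creates a surplus here. Passing it on to the sellers would tempt them to accept prices below their values, so DSBB calls for a different design.

\section{A Mechanism for Unit-Supply Two-Sided Markets with XOS Buyers}\label{sec:clock}

We visit each buyer once while the price of every item falls. A seller stays in the market until the price drops below her value. Each buyer gets her own interval of prices for each item, and her price is drawn from that interval. The draw spreads her expected utility evenly over the interval, so an item contributes a guaranteed amount whenever it is sold and whatever its seller's value.

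\smallskip\noindent\textbf{Mechanism.} Mechanism $\M_{\rm clock}$ is the following.
\begin{enumerate}
\item With a fair coin, order the buyers as $1,\dots,n$ or as $n,\dots,1$. Let $i_t$ be the $t$-th buyer.
\item For each item choose $h_\ell$. If $x_\ell>5/8$, set $h_\ell=1$. Otherwise set $h_\ell=1$ with probability $3/7$ and $h_\ell=3/4$ with probability $4/7$.
\item For each item set $\varphi_{n,\ell}=0$. For $t=n,\dots,1$, let $y_{t,\ell}:[0,1]\to\mathbb R$ solve
\[
h_\ell\,y'=(b_{i_t\ell}-x_{i_t\ell}\,y)^+,\qquad y(0)=\varphi_{t,\ell},
\]
and set $\varphi_{t-1,\ell}=y_{t,\ell}(1)$.
\item For $t=1,\dots,n$:
\begin{enumerate}
\item Draw $U_t$ uniformly from $[0,1]$, and set $p_{t,\ell}=y_{t,\ell}(U_t)$ for all $\ell$.
\item Withdraw for good every unsold item with $w_\ell>p_{t,\ell}$.
\item Buyer $i_t$ takes a utility-maximising bundle of the remaining items at these prices, and pays each seller directly.
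\end{enumerate}
\end{enumerate}
Since $\varphi_{t,\ell}\le p_{t,\ell}\le\varphi_{t-1,\ell}$, prices never rise. They do not depend on the reports.

\begin{theorem}\label{thm:clock}
For XOS buyers and unit-supply sellers, $\M_{\rm clock}$ is DSIC, ex-post IR and DSBB, and has factor $7/4$.
\end{theorem}

\section{A Mechanism for Two-Sided Markets with XOS Buyers and XOS Sellers}\label{sec:bid}

What an XOS seller loses by selling one item depends on what else she sells. We therefore let her move last and see all the offers before she decides.

\smallskip\noindent\textbf{Mechanism.} Fix $\varepsilon>0$ and a multiple $V$ of $\varepsilon$, and consider this game.
\begin{enumerate}
\item Each buyer bids an amount in $\{0,\varepsilon,\dots,V\}$ on each item. Let $\beta_\ell$ be the top bid on $\ell$. Ties among buyers are broken by index.
\item Seller $j$ keeps a set $K\subseteq I_j$ that maximises $w_j(K)+\beta(I_j\setminus K)$ and contains all her items with $\beta_\ell=0$. Ties are broken by a fixed rule.
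\item Every other item goes to its top bidder, who pays her bid to its seller.
\end{enumerate}
A Bayesian game with finitely many actions, independent types and bounded measurable payoffs has a mixed Bayes--Nash equilibrium \cite{mw}. Dividing buyer $i$'s payoff by $1+v_i([k])$ makes it bounded and does not change her best responses. So the game among the buyers has an equilibrium, and we fix one in which every valuation plays a best response. Mechanism $\M_{\rm bid}$ collects the valuations and plays the game on the agents' behalf.

\begin{theorem}\label{thm:bid}
For XOS buyers and XOS sellers, $\M_{\rm bid}$ is BIC, interim IR and DSBB. For the sellers it is DSIC and ex-post IR. For large enough $V$ and small enough $\varepsilon$ its factor is $2.32$, and it is $1.69$ if the sellers are additive.
\end{theorem}

When the buyers are additive too, the DSIC factors are $6$ in \cite{cgk} and $2$ in \cite{bk}. Here the optimal factor follows quickly from bilateral trade. Lin et al.\ \cite{lin} prove that for independent values of finite mean, some fixed price obtains a fraction $\beta_*=0.738024\ldots$ of the optimal welfare. They also prove that no DSIC, ex-post IR, strongly budget-balanced mechanism guarantees more.

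\begin{proposition}
For additive buyers and sellers, the best factor of a DSIC, ex-post IR and DSBB mechanism is $1/\beta_*<1.355$.
\end{proposition}
\begin{proof}
Treat each item separately. Let $r$ be the best fixed price for its seller against one buyer with value $\max_iv_i(\{\ell\})$. Offer the item to the highest bidder at the larger of $r$ and the second-highest bid, and trade if both parties agree. Neither party can change the terms on which she trades. Every trade of the fixed price $r$ takes place, and no trade lowers the welfare. The matching bound holds because bilateral trade is a special case.
\end{proof}

\section{Impossibility Results}\label{sec:lower}

The next theorem shows that BIC cannot be strengthened to DSIC in Theorem~\ref{thm:bid}.

\begin{theorem}\label{thm:lower}
For infinitely many $n$ there is a market with $n$ buyers, one seller and $k=(2n)^{10}$ items with the following property. Every mechanism that is universally DSIC over XOS valuations, ex-post IR and WBB has factor $\Omega(\log n)=\Omega(\log k)$.
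\end{theorem}

In the construction, each buyer wants a private random set of items. A mechanism could buy a generic set and let the buyers share it, but equal-revenue values cannot pay for that. It must therefore tailor its purchase to the buyers' sets. We show that tailoring conflicts with dominant strategies. If one buyer ranks many sets, the seller must be paid a little more for each step up the ranking, and these increments add up to more than the buyers pay.

The XOS assumption on the sellers in Theorem~\ref{thm:bid} cannot be relaxed to subadditivity either.

\begin{theorem}\label{thm:subadd}
For infinitely many $k$ there is a market with $k$ items, $k$ additive buyers and one subadditive seller in which every BIC, interim IR and WBB mechanism has factor $\Omega(\log k)$.
\end{theorem}

The $O(\log k)$ mechanism of \cite{bd14} matches both bounds.

\section{Discussion}

For unit-supply sellers, the best DSIC and DSBB factor lies between $1/\beta_*$ and $7/4$. We were not able to reach $e/(e-1)$ under DSBB. The coupling behind Theorem~\ref{thm:vcg} needs items to be available independently, and sequential sales destroy that independence.

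The main question left is DSIC for XOS buyers and additive sellers. The proof of Theorem~\ref{thm:lower} uses seller reports that are far from additive, so it does not apply there. It also does not cover mechanisms that are truthful only in expectation over their coins.

\begin{thebibliography}{99}\small
\bibitem{ahl} S. Alaei, M. Hajiaghayi, V. Liaghat. Online prophet-inequality matching with applications to ad allocation. EC 2012.
\bibitem{adk} M. Arsenis, O. Drosis, R. Kleinberg. Constrained-order prophet inequalities. SODA 2021.
\bibitem{bcw} D. Bergemann, Y. Cai, K. Wang, J. Wu, R. Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489.
\bibitem{bd14} L. Blumrosen, S. Dobzinski. Reallocation mechanisms. arXiv:1404.6786.
\bibitem{bd16} L. Blumrosen, S. Dobzinski. (Almost) efficient mechanisms for bilateral trading. arXiv:1604.04876.
\bibitem{bk} A. Braun, T. Kesselheim. Truthful mechanisms for two-sided markets via prophet inequalities. arXiv:2105.15032.
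\bibitem{cgk} R. Colini-Baldeschi, P. Goldberg, B. de Keijzer, S. Leonardi, T. Roughgarden, S. Turchetta. Approximately efficient two-sided combinatorial auctions. arXiv:1611.05342.
\bibitem{dmrs} S. Dobzinski, A. Mehta, T. Roughgarden, M. Sundararajan. Is Shapley cost sharing optimal? SAGT 2008.
\bibitem{dfl} P. D\"utting, F. Fusco, P. Lazos, S. Leonardi, R. Reiffenh\"auser. Efficient two-sided markets with limited information. arXiv:2003.07503.
\bibitem{ehks} S. Ehsani, M. Hajiaghayi, T. Kesselheim, S. Singla. Prophet secretary for combinatorial auctions and matroids. arXiv:1710.11213.
\bibitem{fgl} M. Feldman, N. Gravin, B. Lucier. Combinatorial auctions via posted prices. SODA 2015.
\bibitem{flss} H. Fu, B. Lucier, B. Sivan, V. Syrgkanis. Cost-recovering Bayesian algorithmic mechanism design. EC 2013.
\bibitem{lin} T. Lin, Y. Shi, K. Dong, J. Li, S. Yu, H. Zhang. The exact welfare guarantee of fixed-price bilateral trade. arXiv:2609.35888.
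\bibitem{mw} P. Milgrom, R. Weber. Distributional strategies for games with incomplete information. Math. Oper. Res. 10, 1985.
\bibitem{myerson} R. Myerson. Optimal auction design. Math. Oper. Res. 6, 1981.
\bibitem{ms} R. Myerson, M. Satterthwaite. Efficient mechanisms for bilateral trading. J. Econ. Theory 29, 1983.
\bibitem{st} V. Syrgkanis, \'E. Tardos. Composable and efficient mechanisms. STOC 2013.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:vcg}}

A seller's report only decides whether her item is on sale at $r_\ell$, so truthful reporting is dominant and IR for her. The buyers face a VCG mechanism and have utilities $\Gamma-\Gamma_{-i}\ge0$. Deleting buyer $i$ from the chosen allocation shows that $\Gamma_{-i}\ge\Gamma-v_i(X_i)+r(X_i)$. She therefore pays at least $r(X_i)$, which gives WBB. Sold items have $r_\ell\ge w_\ell$, so
\begin{equation}\label{eq:vcg}
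\ALG\ge\E[\Gamma]+\sum_\ell\E[w_\ell].
\end{equation}

Put $\gamma=1-1/e$. Write $w_\ell=F_\ell^{-1}(U_\ell)$ with $U_\ell$ uniform on $[0,1]$, and let $A'=\{\ell:U_\ell\le Q_\ell\}\subseteq A$. On the event $\ell\in A'$, the variable $Q_\ell$ has density $q\cdot(1/q)=1$ on $[1/e,1]$. Hence this event has probability $\gamma$, and $Q_\ell$ is uniform given it.

Let $\tilde U_\ell=(Q_\ell-1/e)/\gamma$ if $\ell\in A'$, and let $\tilde U_\ell$ be a fresh uniform variable otherwise. The $\tilde U_\ell$ are then i.i.d.\ uniform, and the set $A'$ is independent of $(v,\tilde U)$. Define
\[
\tilde w_\ell=F_\ell^{-1}(\tilde U_\ell),\qquad \rho_\ell=F_\ell^{-1}(1/e+\gamma\tilde U_\ell).
\]
Then $\rho_\ell\ge\tilde w_\ell$, and $\rho_\ell=r_\ell$ for $\ell\in A'$. The profile $(v,\tilde w)$ is distributed as the prior. Take $X_i^*$ and $a_i$ at this profile, and put $X^*=\bigcup_iX_i^*$. The bundles $X_i^*\cap A'$ are feasible in Step~2, so
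\[
\E[\Gamma]\ge\gamma\,\E\Big[\sum_ia_i(X_i^*)-\rho(X^*)\Big]
=\gamma\,\OPT-\gamma\,\E\big[\tilde w([k]\setminus X^*)+\rho(X^*)\big]
\ge\gamma\,\OPT-\gamma\sum_\ell\E[\rho_\ell].
\]
Finally, $\gamma\E[\rho_\ell]=\int_{1/e}^1F_\ell^{-1}\le\E[w_\ell]$. With \eqref{eq:vcg} this gives $\ALG\ge\gamma\OPT$. \qed

\section{Proof of Theorem \ref{thm:clock}}

The first lemma bounds the welfare item by item in terms of the top price level $\varphi_{0,\ell}$. The second bounds that level.

\begin{lemma}\label{lem:item}
$\ALG\ge\sum_\ell\E\big[w_\ell+h_\ell(\varphi_{0,\ell}-w_\ell)^+\big]$.
\end{lemma}
\begin{proof}
Condition on the order, on all $h_\ell$, and on $w$. Put $\psi_{t,\ell}=(\varphi_{t,\ell}-w_\ell)^+$. Let $A_t$ be the set of items not sold before step $t$, including withdrawn ones. Prices never rise, so $\ell\in A_t$ is on sale at step $t$ exactly when $w_\ell\le p_{t,\ell}$.

Buyer $i=i_t$ could draw a sample $(T_i,a_i)$ and buy the items on sale with $a_{i\ell}>p_{t,\ell}$. The sample is independent of $A_t$ and $U_t$, and $\E[(a_{i\ell}-p)^+]\ge(b_{i\ell}-x_{i\ell}p)^+$ for every $p\ge0$. Given $A_t$, her expected utility is therefore at least
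\begin{align*}
\sum_{\ell\in A_t}\int_0^1\I[w_\ell\le y_{t,\ell}(u)]\,(b_{i\ell}-x_{i\ell}y_{t,\ell}(u))^+\,du
&=\sum_{\ell\in A_t}h_\ell\int_0^1\I[w_\ell\le y_{t,\ell}(u)]\,y_{t,\ell}'(u)\,du\\
&=\sum_{\ell\in A_t}h_\ell(\psi_{t-1,\ell}-\psi_{t,\ell}).
\end{align*}
The welfare equals $\sum_\ell w_\ell$, plus the buyers' utilities, plus $p_{t,\ell}-w_\ell$ for each item $\ell$ sold at a step $t$.

If $\ell$ is never sold, its terms in the display telescope to $h_\ell\psi_{0,\ell}$, because $\psi_{n,\ell}=0$. If it is sold at step $t$, they telescope to $h_\ell(\psi_{0,\ell}-\psi_{t,\ell})$. In that case $p_{t,\ell}\ge\max\{\varphi_{t,\ell},w_\ell\}$, so its seller gains at least $\psi_{t,\ell}\ge h_\ell\psi_{t,\ell}$. In both cases the item accounts for at least $w_\ell+h_\ell\psi_{0,\ell}$.
\end{proof}

From now on we fix an item and drop the index $\ell$.

\begin{lemma}\label{lem:level}
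$\E[\varphi_0\mid h]\ge(b/h)\,e^{-x/(2h)}$.
\end{lemma}
\begin{proof}
For $i=i_t$ we have $hy_t'\ge b_i-x_iy_t$. Integrating and using Jensen's inequality gives
\[
\varphi_{t-1}\ge e^{-x_i/h}\varphi_t+\frac{b_i}h\int_0^1e^{-x_iu/h}\,du\ge e^{-x_i/h}\varphi_t+\frac{b_i}h\,e^{-x_i/(2h)}.
\]
Hence $\varphi_0\ge\sum_i(b_i/h)\,e^{-(x_i/2+z_i)/h}$, where $z_i$ is the sum of $x_{i'}$ over the buyers $i'$ who precede $i$. Over the two orders $\E[z_i]=(x-x_i)/2$. Apply Jensen's inequality once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clock}]
Fix the coins. A buyer makes one choice from a menu that her report does not affect. For a seller, compare truthful play with a deviation at the first step where they differ. If the deviation withdraws early, it gains $0$, while truthful play gains at least $0$. If it stays at a price below her value, it gains at most $0$ because prices never rise, while truthful play gains $0$. So the mechanism is DSIC. Ex-post IR and DSBB are immediate.

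By Lemma~\ref{lem:item} it suffices to show that $R:=\E[w+h(\varphi_0-w)^+]\ge\frac47(b+s)$. Let $B$ be the event that the optimum gives the item to a buyer. It has probability $x$, and $(B,w)$ is independent of $(h,\varphi_0)$.

\emph{Case $x>5/8$.} Here $R=\E[\max\{\varphi_0,w\}]$. Bound the maximum from below by $\varphi_0$ on $B$ and by $\frac37\varphi_0+\frac47w$ off $B$. Lemma~\ref{lem:level} gives
\[
R\ge\tfrac17(3+4x)e^{-x/2}\,b+\tfrac47s.
\]
The function $(3+4x)e^{-x/2}$ increases on $[0,1]$ and exceeds $4.02$ at $x=5/8$.

\emph{Case $x\le5/8$.} Let $\varphi^{(h)}$ be the value of $\varphi_0$ under the choice $h$. Then
\begin{align*}
R&\ge\E[w]+\tfrac37\,\E\big[(\varphi^{(1)}-w)\I[B]\big]+\tfrac47\cdot\tfrac34\,\E\big[\varphi^{(3/4)}-w\big]\\
&\ge\tfrac17\big(3xe^{-x/2}+4e^{-2x/3}\big)\,b+\tfrac47s.
\end{align*}
The second line uses Lemma~\ref{lem:level} and the fact that $w$ has coefficient $1/7$ on $B$ and $4/7$ off $B$. The function in parentheses has second derivative $3(x/4-1)e^{-x/2}+\frac{16}9e^{-2x/3}<0$ on $[0,1]$. It equals $4$ at $x=0$ and exceeds $4.008$ at $x=5/8$. By concavity it is at least $4$ in between.
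\end{proof}

\section{Proof of Theorem \ref{thm:bid}}

The bids do not depend on the sellers' reports. Each seller gets her best option and may keep everything, so the mechanism is DSIC and ex-post IR for her. Each buyer plays a best response and may bid zero, so it is BIC and interim IR for her. DSBB is immediate.

For the welfare bound, cap each coefficient $a_{i\ell}$ at $V$. We still have $a_i\le v_i$, and $\OPT^B=\sum_\ell b_\ell$ drops by an amount that tends to $0$ as $V\to\infty$. We use the capped quantities below. Both bounds hold with room to spare, which absorbs this loss and the terms in $\varepsilon$.

Let $w(K)=\sum_jw_j(K\cap I_j)$, which is XOS, and define
\[
\Phi(\beta)=\max_K\{w(K)+\beta([k]\setminus K)\}.
\]
Let $u_i$ be the expected equilibrium utility of buyer $i$. Then $\ALG=\sum_iu_i+\E[\Phi(\beta)]$.

For a given outcome, let $K$ be the set of kept items and $P_i$ the payment of buyer $i$. Define $\theta_\ell=\beta_\ell$ for $\ell\notin K$. On $K$, let $\theta$ be a supporting function of $w$ at $K$. Thus $\theta([k])=\Phi(\beta)$.

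When we analyse a deviation of buyer $i$, the outcome $(\beta,K,\theta,P_i)$ is computed with an independent copy of her equilibrium bids. It has the equilibrium law and is independent of her sample $(T_i,a_i)$.

\begin{lemma}\label{lem:dev}
Let $\gamma=1-1.01^{-200}>0.8633$. Then $u_i\ge\frac12\E[\gamma a_i(T_i)-\theta(T_i)-P_i]-101k\varepsilon$.
\end{lemma}
\begin{proof}
For $0\le t\le200$ let $\gamma_t=1-1.01^{-t}$, and let $d^t$ be the bid vector $\gamma_ta_i$ rounded up to the grid. Let $W_t\subseteq T_i$ be the set that buyer $i$ wins with $d^t$, and let $\Phi_t$ be the resulting value of $\Phi$.

Suppose she lowers $d^t$ to $d^{t-1}$ and the sellers keep the same set as before. Among the sold items, only the prices in $W_t$ can fall. Hence
\[
\Phi_t-\Phi_{t-1}\le(\gamma_t-\gamma_{t-1})\,a_i(W_t)+k\varepsilon=\tfrac1{100}(1-\gamma_t)\,a_i(W_t)+k\varepsilon.
\]
Her utility from $d^t$ is at least $(1-\gamma_t)a_i(W_t)-k\varepsilon$. Choosing $t$ uniformly from $\{1,\dots,200\}$ therefore earns her at least $\frac12(\Phi_{200}-\Phi_0)-101k\varepsilon$.

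Removing bids cannot raise $\Phi$, so $\Phi_0\le\Phi(\beta)$. Against $d^{200}$ the sellers could keep $K\setminus T_i$. These items are worth at least $\theta(K\setminus T_i)$, and the items of $T_i$ fetch at least $\gamma a_i(T_i)$. The remaining items fetch at least $\beta([k]\setminus(K\cup T_i))-P_i$, since only the bids of $i$ have been removed from them. So $\Phi_{200}\ge\Phi(\beta)+\gamma a_i(T_i)-\theta(T_i)-P_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bid} for XOS sellers]
Put $D=\sum_\ell x_\ell\E[\beta_\ell]$. By independence,
\[
\sum_i\E[\theta(T_i)]=\sum_\ell x_\ell\E[\theta_\ell]\le D+\E[w(K)].
\]
Also $w(K)+\sum_iP_i=\Phi(\beta)$. Summing Lemma~\ref{lem:dev} over the buyers gives
\[
\ALG\ge\tfrac\gamma2\OPT^B+\tfrac12\big(\E[\Phi(\beta)]-D\big)-101nk\varepsilon.
\]
The sellers could keep the set that the optimum leaves with them at $(\tilde v,w)$, where $\tilde v$ is drawn afresh. That set is independent of $\beta$ and omits $\ell$ with probability $x_\ell$. Hence $\E[\Phi(\beta)]\ge\OPT^S+D$. We conclude that $\ALG\ge0.4316\,\OPT-101nk\varepsilon$, and $1/0.4316<2.32$.
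\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bid} for additive sellers]
Now $\theta_\ell=\max\{\beta_\ell,w_\ell\}$, and any bid above $\theta_\ell$ wins item $\ell$. Let $q_\ell$ be the quantile function of $\theta_\ell$. Pick any $r_\ell\in(0,1)$ for each item, and let $z_\ell$ be the least multiple of $\varepsilon$ above $q_\ell(r_\ell)$.

Buyer $i$ may bid $z_\ell$ on each item with $a_{i\ell}\ge z_\ell$, and zero elsewhere. Each such bid wins with probability at least $r_\ell$, so $u_i\ge\sum_\ell r_\ell(b_{i\ell}-x_{i\ell}z_\ell)$. Summing over $i$ and optimising the $r_\ell$ gives
\[
\ALG\ge\sum_\ell\Big(G_\ell+\int_0^1q_\ell\Big)-k\varepsilon,\qquad G_\ell:=\sup_{0<r<1}r\,(b_\ell-x_\ell q_\ell(r))\ge0.
\]
Drop the index $\ell$, and put $c=0.594>1/1.69$. We show that $G+\int_0^1q\ge c(b+s)$.

The optimum keeps the item with probability $1-x$, and $w\le\theta$. Hence $s\le\int_x^1q$. Let $\rho=1$ on $[0,x]$ and $\rho=1-c$ on $(x,1]$. It remains to prove $G+\int_0^1\rho q\ge cb$. This is trivial if $x=0$, since then $b=0$.

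For $x>0$ we have $q(r)\ge(b-G/r)/x$ for all $r$. Integrating over $[r_0,1]$ shows that it is enough to find $r_0$ with
\[
\int_{r_0}^1\rho(r)\,dr=cx\qquad\text{and}\qquad\int_{r_0}^1\frac{\rho(r)}r\,dr\le x.
\]
If $x\ge1-c$, take $r_0=1-c$. The first condition holds, and the second reads $c\ln x-\ln(1-c)-x\le0$. The left side is largest at $x=c$, where it is below $-0.001$.

If $x<1-c$, take $r_0=1-cx/(1-c)\ge x$. The first condition holds again. The second integral is $-(1-c)\ln(1-cx/(1-c))$. It is convex in $x$, vanishes at $x=0$, and is below $0.91(1-c)$ at $x=1-c$. So it is at most $x$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:subadd}}

Let $d\ge2$, $H=2^d$ and $n=H^4$. Draw $z_1,\dots,z_n$ independently from $\{1,2,4,\dots,H\}$ with $\Pr[z_i\ge2^t]=2^{-t}$. Then $\E[z_i]=d/2+1$. Write $M=[k]$. The seller's \emph{cost} of selling $S$ is $w(M)-w(M\setminus S)$, and her \emph{gain} is her receipt minus her cost.

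\begin{lemma}\label{lem:rev}
Suppose that buyer $i$ receives a quantity $\alpha_i\in[0,1]$, pays $p_i$, and has utility $z_i\alpha_i-p_i$. If the mechanism is BIC and interim IR in $z$, then
\[
\E\sum_ip_i\le H\,\E\sum_{i:z_i=H}\alpha_i.
\]
Moreover, $Z=H\cdot|\{i:z_i=H\}|$ satisfies $\E[Z\,\I[\mathcal E]]\le n\Pr[\mathcal E]+\sqrt{nH}$ for every event $\mathcal E$.
\end{lemma}
\begin{proof}
Let $A_t$ and $P_t$ be the expected quantity and payment of buyer $i$ when $z_i=2^t$, and put $A_{-1}=P_{-1}=0$. IR and BIC give $P_t-P_{t-1}\le2^t(A_t-A_{t-1})$. Thus
\[
\E[p_i]=\sum_{t=0}^d2^{-t}(P_t-P_{t-1})\le A_d=H\,\E[\alpha_i\I[z_i=H]].
\]
The second claim holds because $Z$ has mean $n$ and variance at most $nH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subadd}]
Let $k=n$. Buyer $i$ values item $i$ at $z_i$ and nothing else. The seller values $M$ at $4n$ and every other nonempty set at $2n$, which is subadditive. Let $\mathcal E$ be the event that something is sold. Any sale costs at least $2n$, so IR, WBB and Lemma~\ref{lem:rev} give $2n\Pr[\mathcal E]\le n\Pr[\mathcal E]+\sqrt{nH}$. Hence $\Pr[\mathcal E]\le H^{-3/2}$ and $\ALG\le4n+nH\Pr[\mathcal E]\le5n$. But $\OPT\ge n(d/2+1)$.
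\end{proof}

We turn to Theorem~\ref{thm:lower}.

\smallskip\noindent\textbf{The market.} Identify $M$ with $\mathbb F^{10}$, where $\mathbb F$ is the field with $2n$ elements. Let $\mu$ be the uniform probability measure on $M$. There are more than $n^9$ hyperplanes through the origin. Each has measure $1/(2n)$, and any two are independent events. For a hyperplane $R$ put $\sigma_R(S)=|S\cap R|/|R|$. The functions $\I[\cdot\in R]-1/(2n)$ are orthogonal, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_R(\sigma_R(S)-\mu(S))^2\le2n\qquad\text{for every }S\subseteq M.
\end{equation}

Give the buyers disjoint families of $n^8$ hyperplanes each. Buyer $i$ draws $R_i$ uniformly from her family and has valuation $z_i\sigma_{R_i}$. The seller's valuation is $w^\circ=24n\mu$. At least half of $R_i$ lies in no other $R_{i'}$, so $\OPT\ge nd/4$.

Fix a deterministic DSIC, ex-post IR and WBB mechanism. We prove that $\ALG=O(n)$, with an absolute constant. Averaging then covers universally DSIC mechanisms. Write $\alpha_i=\sigma_{R_i}(X_i)$, where $X_i$ is the bundle of buyer $i$.

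\smallskip\noindent\textbf{Other reports of the seller.} An XOS seller can express almost any monotone cost.

\begin{lemma}\label{lem:cost}
Let $c$ be monotone with $c(\emptyset)=0$. Some XOS valuation has cost $c(S)$ for every $S\ne M$, and cost at least $c(M)$ for $M$.
\end{lemma}
\begin{proof}
Let $W=k\,c(M)$ and
\[
w(K)=\max_{K'\ne\emptyset}\ (W-c(M\setminus K'))\,\frac{|K\cap K'|}{|K'|}.
\]
This is XOS. Let $K\ne\emptyset$. Among the terms with $K'\subseteq K$, the largest is $W-c(M\setminus K)$. Every other term is at most $W(1-1/k)=W-c(M)$. So $w(K)=W-c(M\setminus K)$, and the claim follows.
\end{proof}

Fix $\theta\in[H^{-2},2]$ and put $L=n^4$. For each buyer, draw a list $R_{i,1},\dots,R_{i,L}$ independently and uniformly from her family, together with a uniform position $f_i\in[L]$. Setting $R_i=R_{i,f_i}$ reproduces the prior.

Call $S$ \emph{blocked at $f$} if $S=M$, or if $\sigma_{R_{i,t}}(S)>\theta$ for some $i$ and some $t<f_i$. Define
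\[
c_f(S)=\begin{cases}0&\text{if }S=\emptyset,\\ 6LnH&\text{if $S$ is blocked at $f$},\\ 4\theta n+\theta\,|\{i:\sigma_{R_{i,f_i}}(S)>\theta\}|&\text{otherwise.}\end{cases}
\]
This function is monotone. By ``the report $c_f$'' we mean the valuation from Lemma~\ref{lem:cost}. It does not depend on $z$. In every profile below, the buyers' values sum to at most $5LnH$. By IR and WBB, a seller who reports $c_f$ therefore never sells a blocked set.

The next lemma is the core of the proof. It says that under these reports a buyer rarely gets a large share of her own set.

\begin{lemma}\label{lem:chain}
Fix the lists, $z$, a buyer $i$, and $f_{-i}$. For $t\in[L]$, let $f=(t,f_{-i})$, let each buyer $i'$ report $z_{i'}\sigma_{R_{i',f_{i'}}}$, and let the seller report $c_f$. The set $J$ of positions $t$ for which $\alpha_i>2\theta$ has size at most $n^2$.
\end{lemma}
\begin{proof}
Write $\sigma_t=\sigma_{R_{i,t}}$ and $c_t=c_{(t,f_{-i})}$. Consider the valuation
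\[
v^*(T)=\max_{t\in[L]}W_t\min\{\sigma_t(T),2\theta\},\qquad W_t=(2L+1-t)\,nH/\theta.
\]
It is a maximum of submodular functions, so it is XOS. Its values are at most $4LnH$. Let buyer $i$ report $v^*$, and keep the other buyers' reports fixed. When the seller reports $c_t$, let $S_t$ be the sold set, $T_t\subseteq S_t$ the bundle of $i$, and $g_t\ge0$ the seller's gain.

Let $t\ge2$. The set $S_t$ is not blocked at position $t$. So it is not blocked at position $t-1$, and $\sigma_{t-1}(S_t)\le\theta$. Hence $c_t(S_t)-c_{t-1}(S_t)=\theta\,\I[\sigma_t(S_t)>\theta]$. A seller with cost $c_{t-1}$ could report $c_t$, so DSIC gives
\begin{equation}\label{eq:step}
g_{t-1}\ge g_t+\theta\,\I[\sigma_t(S_t)>\theta].
\end{equation}

Now let $t\in J$, and let the seller report $c_t$. A buyer with valuation $v^*$ could report $z_i\sigma_t$, obtain value at least $2\theta W_t$, and pay at most $H$. By DSIC her truthful utility is at least $2\theta W_t-H$. The other buyers pay at most $H$ each and the seller's receipt is nonnegative, so her payment is at least $-(n-1)H$. Therefore
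\[
v^*(T_t)\ge2\theta W_t-nH\ge(2L+1)nH.
\]
In the maximum defining $v^*(T_t)$, each term after $t$ is at most $2\theta W_t-2nH$. Each term before $t$ is at most $\theta W_1=2LnH$, because $S_t$ is not blocked. So the maximum is attained by term $t$. This has two consequences.
\begin{itemize}
\item We have $W_t\sigma_t(T_t)>\theta W_1\ge\theta W_t$, and so $\sigma_t(S_t)>\theta$.
\item We have $v^*(T_t)\le2\theta W_t$, so buyer $i$ pays at most $H$. By WBB, $g_t\le nH$.
\end{itemize}
If $J\ne\emptyset$, sum \eqref{eq:step} over $t>\min J$ to get $nH\ge g_{\min J}\ge(|J|-1)\theta$. Thus $|J|\le1+nH^3\le n^2$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $S^\circ$ be the set sold when the seller reports $w^\circ$ and the buyers follow the prior. For every $\theta\in[H^{-2},2]$,
\[
\Pr\big[\theta/4<\mu(S^\circ)\le\theta/2\text{ and }S^\circ\ne M\big]\le3H^{-3/2}.
\]
\end{lemma}
\begin{proof}
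Keep the buyers' reports and let the seller report $c_f$. Let $\mathcal T$ be the event that something is then sold. By IR she receives at least $4\theta n\,\I[\mathcal T]$. In this run,
\[
\alpha_i\le2\theta\,\I[\mathcal T]+\I[\alpha_i>2\theta],
\]
and Lemma~\ref{lem:chain} gives $\Pr[\alpha_i>2\theta]\le n^2/L=n^{-2}$. Apply Lemma~\ref{lem:rev} for fixed lists and fixed $f$, and then average. With WBB we obtain
\[
4\theta n\Pr[\mathcal T]\le2\theta\big(n\Pr[\mathcal T]+\sqrt{nH}\big)+H/n.
\]
Since $H/n\le\theta$, it follows that $\Pr[\mathcal T]\le2H^{-3/2}$.

Now suppose that the event in the statement occurs. The set $S^\circ$ depends only on $z$ and the $R_i$. Given these and $f$, the other list entries are still uniform. By \eqref{eq:bessel}, at most $8n/\theta^2\le8n^2$ hyperplanes have $\sigma_R(S^\circ)>\theta$. So $S^\circ$ is blocked with probability at most $nL\cdot8n^2/n^8=8/n\le H^{-3/2}$.

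If $S^\circ$ is not blocked, then $c_f(S^\circ)\le5\theta n$. By IR, the report $w^\circ$ is paid at least $24n\mu(S^\circ)>6\theta n$. A seller with cost $c_f$ thus has a positive gain from reporting $w^\circ$, and by DSIC also from reporting truthfully. If nothing is sold, the buyers pay at most $0$ and she has no positive gain. Hence $\mathcal T$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let the seller report $w^\circ$, and put $\mathcal E=\{\mu(S^\circ)>H^{-2}\}$. Lemma~\ref{lem:scale}, applied to the $2d$ values $\theta=2,1,\frac12,\dots,4H^{-2}$, gives
\[
\Pr[\mathcal E]\le\Pr[S^\circ=M]+6dH^{-3/2}.
\]
The buyers' bundles are disjoint, so $\sum_i\alpha_i\le2n\mu(S^\circ)$. Off $\mathcal E$ this is at most $2n/H^2$. By IR, WBB and Lemma~\ref{lem:rev},
\[
24n\Pr[S^\circ=M]\le n\Pr[\mathcal E]+\sqrt{nH}+2n/H.
\]
The two displays give $\Pr[\mathcal E]=O(1/H)$. Consequently
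\[
\ALG\le24n+2n/H+nH\Pr[\mathcal E]=O(n),
\]
while $\OPT\ge nd/4=\Omega(n\log n)$.
\end{proof}

The proof uses finitely many valuations. Adding them to the prior with small enough probability changes the welfare negligibly. The bound therefore also holds for mechanisms that need to be DSIC only on the support of the prior.

\end{document}
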